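\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{notation}[definition]{Notation}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\oM{\overline{\mathcal{M}}}
\def\fP{\mathfrak{P}}
\def\fK{\mathfrak{K}}
\def\fM{\mathfrak{M}}
\def\fPic{\mathfrak{Pic}}
\def\sL{\mathsf{L}}
\def\sP{\mathsf{P}}
\def\sE{\mathsf{E}}
\def\sa{\mathsf{a}}
\def\vir{\mathrm{vir}}
\def\vT{\mathsf{vTev}^X_{\Gamma}}

\title{Logarithmic fixed-domain counts for toric bundles\\ over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

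\begin{document}
\maketitle

\begin{abstract}
Let $X\to B$ be a toric bundle over any non-singular projective variety, endowed with its fiberwise toric boundary. We prove a closed formula for the virtual logarithmic Tevelev degrees of $X$ in terms of the small quantum cohomology of $B$. It holds in every genus, for all contact orders, and with arbitrary cohomology classes in place of the point conditions. The formulas of Cela--Iribar L\'opez for Hirzebruch surfaces and of Buch--Pandharipande for targets without boundary are special cases. When $B$ is a flag variety and the genus is $0$, the degrees are actual numbers of curves.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $B$ be a connected non-singular projective variety over $\C$, and let $g\geq0$ and $n\geq1$ satisfy $2g-2+n>0$. The virtual Tevelev degree of $B$ in class $\beta$ is the virtual number of maps from a fixed general curve $(C,p_1,\dots,p_n)$ of genus $g$ which send the $p_i$ to prescribed points. Buch and Pandharipande \cite[Theorem 1.3]{BP} expressed it in the small quantum cohomology ring as
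\begin{equation}\label{eq:BP}
\mathrm{Coeff}\Big(\int_B\sE^{g}\star\sP^{n},\,Q^\beta\Big),
\end{equation}
where $\sP$ is the point class and $\sE$ is the quantum Euler class.

The version of this problem with tangency conditions was introduced by Cela and Iribar L\'opez. Their main result \cite[Theorem 7]{CIL} solves it in genus $0$ for Hirzebruch surfaces. Lian and Sakran \cite{LS} extended the solution, still in genus $0$, to the bundles $\P(\mathcal O^s\oplus\mathcal O(-a))$ over projective spaces. They thereby proved one conjecture of \cite{CIL}, and they disproved the other. For toric targets there are also tropical correspondence theorems \cite{MR,CDM} and a reduction to double ramification cycles \cite{RU}. For toric bundles over a general base, Johnston \cite[Theorem 1.8]{J} proved that the logarithmic Gromov--Witten classes can be effectively reconstructed from the Gromov--Witten classes of the base.

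We show that, once the domain is fixed, only the \emph{small quantum cohomology} of the base is needed, and the answer is a closed formula generalizing \eqref{eq:BP}. We make no assumption on the base, the bundle, the genus or the tangencies.

\subsection{Logarithmic curves with fixed domain in toric bundles}

Let $N=\Z^r$, let $M$ be the dual lattice, and let $T=N\otimes\C^*$. Fix line bundles $L_1,\dots,L_r$ on $B$ and put
$$
U=L_1^\times\times_B\dots\times_BL_r^\times,\qquad c=(c_1(L_1),\dots,c_1(L_r))\in N\otimes H^2(B).
$$
Let $Y$ be a non-singular projective toric variety with fan $\Sigma$ in $N_\R$. The associated \textbf{toric bundle} is $\pi:X=U\times^TY\to B$, with the logarithmic structure given by $X\smallsetminus U$. Each cone $\rho\in\Sigma$ gives a closed stratum $X_\rho$. We identify a ray with its primitive generator $\nu$, so that
\begin{equation}\label{eq:linear}
\sum_\nu\langle\chi,\nu\rangle[X_\nu]=\pi^*\langle\chi,c\rangle\qquad\text{for }\chi\in M.
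\end{equation}
Cohomology and Chow groups have rational coefficients.

The discrete data $\Gamma$ consist of $g$, $n$, an effective class $\beta\in H_2(B,\Z)$, and non-zero vectors $v_1,\dots,v_m\in N$ with $\sum v_j=c\cdot\beta$. Let $m_v$ be the number of indices $j$ with $v_j=v$. Let $\oM_\Gamma(X)$ be the proper stack of stable logarithmic maps \cite{GS} of genus $g$ whose projection to $B$ has class $\beta$, with contact order $0$ at $p_1,\dots,p_n$ and contact order $v_j$ at $q_j$. Forgetting the $q_j$ and evaluating at the $p_i$ gives
$$
\tau:\oM_\Gamma(X)\to\oM_{g,n}\times X^n.
$$

\begin{definition}
For $\alpha_1,\dots,\alpha_n\in H^*(X)$, the \textbf{fixed-domain invariant} is
$$
\langle\alpha_1,\dots,\alpha_n\rangle_\Gamma=\frac1{\prod_vm_v!}\int_{[\oM_\Gamma(X)]^{\vir}}\tau^*([\mathrm{pt}]\times\alpha_1\times\dots\times\alpha_n).
$$
The \textbf{virtual logarithmic Tevelev degree} is $\vT=\langle\mathrm{pt},\dots,\mathrm{pt}\rangle_\Gamma$.
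\end{definition}

The normalization is that of \cite{CIL}. The degree $\vT$ vanishes unless
\begin{equation}\label{eq:dim}
c_1(T_B)\cdot\beta+m=(n+g-1)\dim X .
\end{equation}

\subsection{The formula}

\begin{notation}
Fix an ample class on $B$. Let $\Lambda$ be the ring spanned by the symbols $Q^d$, for $d$ effective, modulo those for which $d$ has larger degree than $\beta$. Fix a finite set $V\subset N\smallsetminus\{0\}$ which spans $N_\R$, contains the $v_j$, and contains every non-zero vector $-c\cdot d$ with $Q^d\neq0$. Let
$$
R=H^*(B)\otimes\Lambda[t_v:v\in V],
$$
with the small quantum product $\star$. Powers in $R$ are quantum powers. We grade $R$ by $N$, giving $t_v$ \textbf{weight} $v$, $Q^d$ weight $-c\cdot d$, and $H^*(B)$ weight $0$.
\end{notation}

For $d\neq0$, the two-point invariants of $B$ define an operator $G_d$ by $\int_BG_d(\gamma)\cup\gamma'=\langle\gamma,\gamma'\rangle^B_{0,d}$. For $v\in V$ put
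$$
A_v=t_v+\sum_{c\cdot d=-v}Q^dG_d\ \in\mathrm{End}(R),
\qquad\text{and put}\qquad
\theta=\sum_{v\in V}v\,t_v-c\ \in N\otimes R .
$$
By the divisor axiom,
\begin{equation}\label{eq:divisor}
\theta\star\gamma=-c\cup\gamma+\sum_{v\in V}v\otimes A_v(\gamma).
\end{equation}
Thus the $A_v$ are read off from the homogeneous parts of quantum multiplication by $\theta$. They need not commute. For a word $w=(w_1,\dots,w_k)$ in $V$ write
$$
A_w=A_{w_k}\circ\dots\circ A_{w_1},\qquad\bar w_j=w_1+\dots+w_j.
$$
For an operator $A$, let $\sE(A)\in R$ be the image under $\star$ of $(A\otimes1)[\Delta_B]$, where $\Delta_B$ is the diagonal. In particular $\sE(\mathrm{id})=\sE$.

\begin{definition}
The \textbf{logarithmic quantum Euler class} is
$$
\mathcal E=\frac1{r!}\sum_{w\in V^r}\det(w)^2\,\sE(A_w).
$$
\end{definition}

\begin{definition}\label{def:leg}
Let $\rho\in\Sigma$ have rays $\nu_1,\dots,\nu_h$, and let $w$ be a word of length $k\geq0$ in $V$. The pair $\sL=(\rho,w)$ is a \textbf{leg} if the vectors
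$$
\mathbf x(\rho,w)=(-\nu_1,\dots,-\nu_h,\bar w_1,\dots,\bar w_k)
$$
are linearly independent. Let $K_\sL$ be the cone they span, and let $\mathrm{ind}(\sL)$ be the index of the lattice they generate in its saturation. For $\alpha\in H^*(X)$ put
$$
\alpha_\rho=\pi_*(\alpha\cup[X_\rho]),\qquad A_\sL(\alpha)=A_w(\alpha_\rho).
$$
\end{definition}

There are finitely many legs. Choose any non-singular projective fan $\Xi$ in which every $K_\sL$ is a union of cones. For $\sigma\in\Xi$ define
$$
\Psi_\sigma(\alpha)=\sum_{\substack{\sL:\ \sigma\subseteq K_\sL\\ \dim K_\sL=\dim\sigma}}\mathrm{ind}(\sL)\,A_\sL(\alpha)\ \in R .
$$
If $\sigma$ is maximal, let $e_\sigma\in R$ be the quantum product of the $r$ coordinates of $\theta$ in the basis of rays of $\sigma$. Each coordinate has degree one in some $t_v$, with leading coefficient in $\Q^*$. Hence $e_\sigma$ is not a zero divisor, and we may invert it.

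\begin{theorem}\label{thm:main}
The sum over $\sigma$ below lies in $R$, and
$$
\langle\alpha_1,\dots,\alpha_n\rangle_\Gamma=\mathrm{Coeff}\Bigg(\int_B\mathcal E^{g}\star\sum_{\sigma\in\Xi\ \mathrm{maximal}}\frac{\Psi_\sigma(\alpha_1)\star\dots\star\Psi_\sigma(\alpha_n)}{e_\sigma},\ Q^\beta\prod_vt_v^{m_v}\Bigg).
$$
In particular,
$$
\vT=\mathrm{Coeff}\Bigg(\int_B\mathcal E^{g}\star\sum_\sigma\frac{\sP_\sigma^{\,n}}{e_\sigma},\ Q^\beta\prod_vt_v^{m_v}\Bigg),
\qquad
\sP_\sigma=\sum_{\substack{w\in V^r\\ \sigma\subseteq\mathrm{cone}(\bar w_1,\dots,\bar w_r)}}|\det w|\,A_w(\sP).
$$
\end{theorem}

The proof occupies \S\S\ref{sec:picard}--\ref{sec:proof}. For $r=0$ the theorem is \eqref{eq:BP}. When $B$ is a point the $A_v$ are scalars, and \S\ref{sec:hirz} recovers \cite[Theorem 7]{CIL} from this case. Theorem \ref{thm:big} adds incidence conditions at the points $q_j$.

Recall that $B$ is convex if $H^1(h^*T_B)=0$ for all genus $0$ stable maps $h$. Flag varieties are convex.

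\begin{proposition}\label{prop:enum}
Suppose that $B$ is convex, $g=0$ and \eqref{eq:dim} holds. Then $\vT$ is the number of maps $\P^1\to X$ over the class $\beta$ which have contact orders $v_1,\dots,v_m$ with the boundary and send $n$ fixed general points of $\P^1$ to $n$ fixed general points of $X$.
\end{proposition}

\subsection{Counts for \texorpdfstring{$\P^1$}{P1}-bundles}

For $r=1$ the coefficient can be extracted by hand. Write $\langle\gamma\rangle_\beta=\mathrm{Coeff}(\int_B\gamma,Q^\beta)$ and $\sE_L=\sum_{d\neq0}(c\cdot d)^2Q^d\,\sE(G_d)$.

\begin{corollary}\label{cor:P1}
Let $X=\P(\mathcal O\oplus L)$, where $L$ is a nef line bundle on $B$. For $J\subseteq\{1,\dots,m\}$ put $k_J=n-1-m+|J|$ and $l_J=|\{j\notin J:v_j>0\}|$. Then
$$
\vT=\frac{\prod_j|v_j|}{\prod_vm_v!}\sum_{\substack{|J|\leq g\\ k_J\geq0}}\frac{g!\;l_J!\;(n-1-l_J)!}{(g-|J|)!\;k_J!}\prod_{j\in J}|v_j|\ \Big\langle\sP^n\star c^{k_J}\star\sE^{|J|}\star\sE_L^{g-|J|}\Big\rangle_\beta .
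$$
In genus $0$ this vanishes for $m>n-1$. Otherwise, if $m_+$ of the $v_j$ are positive and $m_-$ are negative, it equals
$$
\frac{m_+!\,m_-!\prod_j|v_j|}{\prod_vm_v!}\binom{n-1-m_+}{m_-}\big\langle\sP^n\star c^{\,n-1-m}\big\rangle_\beta .
$$
\end{corollary}

So the binomial coefficient in the formula of \cite{CIL} for the Hirzebruch surface $\mathcal H_a$ is the same over every base. The power of $a$ in that formula is a quantum intersection number on $\P^1$.

\subsection{Description of the contributing curves}

Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard generators of $\Z^n/\Z(1,\dots,1)$. Fix a general vector $u^\circ=\sum_i\varepsilon_i\otimes u_i$ in $N_\Q^n/N_\Q$.

\begin{definition}
A \textbf{star through $u^\circ$} is a tuple of legs $(\sL_1,\dots,\sL_n)$ such that the vectors $\varepsilon_i\otimes x$, for $1\le i\le n$ and $x\in\mathbf x(\sL_i)$, form a basis of $N_\R^n/N_\R$ in which $u^\circ$ has positive coordinates. Its multiplicity is the absolute value of the determinant of this basis with respect to $N^n/N$. Put
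$$
F(u^\circ)=\sum_{\text{stars through }u^\circ}\mathrm{mult}(\sL_1,\dots,\sL_n)\;A_{\sL_1}(\alpha_1)\star\dots\star A_{\sL_n}(\alpha_n).
$$
\end{definition}

A star is a tropical curve in $N_\R$ with a central vertex and $n$ paths leaving it. If $\sL_i=(\rho,w)$, the $i$-th path has successive directions $\bar w_k,\dots,\bar w_1$ and ends on $u_i+\rho$. Each letter of $w$ stands for a contact point or for a rational curve in $B$. For toric surfaces and point insertions, the stars are the curves of types A and B in \cite{CIL}.

\begin{theorem}[Correspondence theorem]\label{thm:corr}
We have
$$
\langle\alpha_1,\dots,\alpha_n\rangle_\Gamma=\mathrm{Coeff}\Big(\int_B\mathcal E^g\star F(u^\circ),\ Q^\beta\prod_vt_v^{m_v}\Big).
$$
\end{theorem}

The next example shows that the order of the letters matters.

\begin{example}
Let $B\subset\P^2\times\P^{2\vee}$ be the flag variety and let $c=(H_1,H_2)$ consist of the two hyperplane classes. Then $U$ is the space of non-zero vectors $a\in\C^3$, $b\in\C^{3\vee}$ with $a\cdot b=0$. Take $g=0$, $n=3$, $\beta=(2,2)$, $v_1=(2,0)$ and $v_2=(0,2)$. Put $y_j=2t_{v_j}$ and set the other variables $t_v$ to zero. The quantum Chevalley formula gives
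$$
A_{(0,-1)}A_{(-1,0)}\sP=Q_1Q_2H_1,\qquad A_{(-1,0)}A_{(0,-1)}\sP=Q_1Q_2H_2,\qquad A_{(-1,-1)}\sP=Q_1Q_2.
$$
So $\sP_\sigma$ takes the different values $Q_1Q_2(H_1+y_2)$ and $Q_1Q_2(H_2+y_1)$ on the two halves of the negative quadrant. The coefficient of $y_1y_2$ in $\sum\sP_\sigma^3/e_\sigma$ is $Q_1^2Q_2^2\,H_1\star H_2\star(H_1+H_2)$, whence $\vT=8$.

This agrees with a direct count. By interpolation, the map is determined by $(q_1,q_2)\in\P^1\times\P^1$, and $a\cdot b=0$ imposes two equations of bidegree $(2,2)$.
\end{example}

\subsection{Further directions}

Two problems are not settled here. In positive genus our numbers are virtual, and we do not compute their difference from the geometric counts. We also do not treat arbitrary normal crossings pairs. Our proof translates a cycle by the generalized Jacobian of the domain, and this step uses the torus action on the fibers of $X\to B$.

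\section{Reduction to the Picard stack}\label{sec:picard}

In this section we write the virtual class as the pullback of a cycle which does not depend on $B$. Working over the universal Picard stack, with maps to projective spaces as charts, is an idea of \cite{BHPSS}. The comparison of virtual classes follows the method of \cite{AW}.

Let $\fM$ be the stack of prestable curves $D$ of genus $g$ marked by the $p_i$ and $q_j$. Let $\fPic\to\fM$ be the smooth stack of $T$-torsors $\mathcal L$ of degree $\sum v_j$ on such curves, and put $Y_{\mathcal L}=\mathcal L\times^TY$. Let $\fP\to\fPic$ be the bundle with fiber $Y^n$ which parametrizes points $x_i\in Y_{\mathcal L}|_{p_i}$. Sending a stable map $h$ to $h^*U$ gives
$$
\varphi:\ \mathcal M:=\oM_{g,n+m}(B,\beta)\times_{B^n}X^n=\oM_{g,n+m}(B,\beta)\times_{\fPic}\fP\longrightarrow\fP .
$$

The classifying map $B\to\mathrm BT$ is smooth. Its relative tangent bundle $\mathcal T=T_U/T$ satisfies $\pi^*\mathcal T=T_X^{\log}$ and fits into
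\begin{equation}\label{eq:atiyah}
0\to N\otimes\mathcal O_B\to\mathcal T\to T_B\to0 .
\end{equation}
The cohomology of $h^*\mathcal T$ is therefore a perfect obstruction theory for $\varphi$, and it defines a virtual pullback $\varphi^!$ \cite{Man}. By \eqref{eq:atiyah} and functoriality \cite[\S4]{Man}, the composition of flat pullback from $\fM$ with $\varphi^!$ is the usual virtual pullback to $\oM_{g,n+m}(B,\beta)$, followed by flat pullback to $\mathcal M$.

For intersection theory we replace $\fP$ by an open substack of finite type containing the image of $\varphi$. It is obtained by bounding the number of nodes and the sum of the norms of the degrees of $\mathcal L$ on the components. The stabilizers are affine because $n\geq1$, so the theory of \cite{Kresch} applies.

Put
$$
\mathcal N=\mathcal L^{-1}\Big(\sum_jv_jq_j\Big),
$$
a $T$-torsor of degree $0$. Let $\fP^\circ$ be the open substack where $D$ is smooth and all $x_i$ lie in the dense orbit. Over $\fP^\circ$ the $x_i$ trivialize $\mathcal L$, and hence $\mathcal N$, at the $p_i$. Let $Z^\circ\subset\fP^\circ$ be the locus where these $n$ trivializations extend to a global trivialization of $\mathcal N$. Then $Z^\circ\cong\mathcal M_{g,n+m}$. Let $Z$ be its closure in $\fP$.

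\begin{proposition}\label{prop:universal}
The natural map $\oM_\Gamma(X)\to\mathcal M$ pushes $[\oM_\Gamma(X)]^{\vir}$ forward to $\varphi^![Z]$.
\end{proposition}

\begin{proof}
Let $\mathcal A=[Y/T]$, so that $X=B\times_{\mathrm BT}\mathcal A$. Let $\fM(\mathcal A)$ be the stack of prestable logarithmic maps to $\mathcal A$ with our genus and contact orders. It is logarithmically smooth, and $[\oM_\Gamma(X)]^{\vir}$ is the virtual pullback of $[\fM(\mathcal A)]$ for the obstruction theory given by $T_X^{\log}$ \cite[Propositions 1.6.1 and 1.6.5]{AW}.

Let $\fK$ parametrize the following data:
\begin{enumerate}
\item[$\bullet$] a point $D'\to\mathcal A$ of $\fM(\mathcal A)$ and a point $(D,\mathcal L)$ of $\fPic$;
\item[$\bullet$] a map $\kappa:D'\to D$ of marked curves with $R\kappa_*\mathcal O_{D'}=\mathcal O_D$;
\item[$\bullet$] an isomorphism of $\kappa^*\mathcal L$ with the torsor defined by $D'\to\mathcal A\to\mathrm BT$, such that the resulting map $D'\to Y_{\mathcal L}$ is stable.
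\end{enumerate}
Evaluation at the $p_i$ lifts $\fK\to\fPic$ to $\fK\to\fP$. A map $D'\to X$ factors uniquely through $D\times_BX$, where $D\to B$ is the stabilization of its projection. It is stable exactly when $D'\to D\times_BX$ is stable. Therefore
\begin{equation}\label{eq:cartesian}
\oM_\Gamma(X)=\oM_{g,n+m}(B,\beta)\times_{\fPic}\fK=\mathcal M\times_{\fP}\fK .
\end{equation}
Since $R\kappa_*\mathcal O=\mathcal O$, the obstruction theory given by $T_X^{\log}$ is pulled back from that of $\varphi$. For the same reason, an infinitesimal deformation of $D'$ and its torsor descends uniquely to one of $(D,\mathcal L)$. Thus $\fK\to\fM(\mathcal A)$ is \'etale. It follows that $[\oM_\Gamma(X)]^{\vir}=\varphi^![\fK]$, that $\fK$ is reduced, and that the locus with trivial logarithmic structure is dense in $\fK$. On this locus $D'=D$ is smooth and $\mathcal L=\mathcal O(\sum v_jq_j)$, so the locus maps isomorphically onto $Z^\circ$.

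We claim that $\fK\to\fPic$ is proper and of Deligne--Mumford type. View a point of $\fPic$ as a curve $D$ with line bundles $\mathcal L_1,\dots,\mathcal L_r$. Choose a line bundle $\mathcal F$ such that $\mathcal F$ and all $\mathcal F\otimes\mathcal L_k$ are very ample with vanishing $H^1$. They give an embedding $h$ of $D$ in a product $B'$ of $r+1$ projective spaces, with $\mathcal L_k=h^*(\mathcal O_k(1)\otimes\mathcal O_0(-1))$. The corresponding bundle $\mathcal T$ on $B'$ is a quotient of a sum of the bundles $\mathcal O_k(1)$, so $H^1(h^*\mathcal T)=0$. Hence the stack of stable maps to $B'$ is smooth over $\fPic$ at $h$. By \eqref{eq:cartesian} for $B'$, the base change of $\fK\to\fPic$ to this stack is a morphism of proper Deligne--Mumford stacks. The claim is local in the smooth topology, so it follows.

Consequently $\fK\to Z$ is proper, birational and of Deligne--Mumford type. Virtual classes push forward under the base change of such a morphism, by Costello's formula in the form \cite[Theorem 1.1]{HW}.
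\end{proof}

\section{The correspondence theorem}\label{sec:corr}

\subsection{Translation by the generalized Jacobian}

Forgetting the $q_j$ and stabilizing gives a flat map $\fP\to\oM_{g,n}$. Let $\mathcal C\to S$ be a family of irreducible stable $n$-pointed curves over a non-singular connected curve. Subscripts $S$ and $s\in S$ denote base change from $\oM_{g,n}$. For a cycle $\zeta$ on $\fP_s$ put
$$
I(\zeta)=\int_{\varphi^!\zeta}\alpha_1\times\dots\times\alpha_n .
$$
The map $\varphi^!$ commutes with Gysin pullbacks and $\mathcal M_S\to S$ is proper. So $I$ takes the same value on all fibers of a closed substack of $\fP_S$ which is flat over $S$.

Let $\mathcal J\to S$ be the group scheme of degree $0$ line bundles on the fibers $C_s$ with trivializations at $p_1,\dots,p_n$. Its fibers are connected of dimension $g+n-1$. If $C_s$ is smooth, then $(q,\mathcal N)$ identifies $\fP_s^\circ$ with the product of the configuration space of $m$ points in $C_s\smallsetminus\{p_i\}$ and $\mathcal J_s\otimes N$. For $\eta\in\mathcal J_s\otimes N$, let $Z_{s,\eta}\subset\fP_s$ be the closure of $\{\mathcal N=\eta\}$. It has dimension $m$.

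\begin{lemma}\label{lem:translate}
If $C_s$ lies in a suitable dense open subset of $\mathcal M_{g,n}$, then for every $\eta$
$$
I(Z_{s,\eta})=\prod_vm_v!\cdot\langle\alpha_1,\dots,\alpha_n\rangle_\Gamma .
$$
\end{lemma}

\begin{proof}
The map $Z\to\oM_{g,n}$ is generically flat and $\dim(Z\smallsetminus Z^\circ)<\dim Z$. So the cycle of its general fiber is $[Z_{s,0}]$, and Proposition \ref{prop:universal} gives the case $\eta=0$. The connected group $\mathcal J_s\otimes N$ acts on $\fP_s$ by tensoring with torsors pulled back from $C_s$. The cycles $Z_{s,\eta}$ are the translates of $Z_{s,0}$, so they are algebraically equivalent to it.
\end{proof}

\subsection{Degeneration to boundary strata}\label{sec:degenerate}

We now degenerate the curve and $\eta$ together. Fix an irreducible rational $n$-pointed curve $C_0$ with $g$ nodes. Number its special points so that $1,\dots,n$ are the markings and $n+1,\dots,n+g$ are the nodes. Choose a \emph{first branch} at each node. Put
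$$
H=\Z^n/\Z(1,\dots,1)\ \oplus\ \Z^g,\qquad\mathbb T=H\otimes\C^*,
$$
and let $\varepsilon_1,\dots,\varepsilon_{n+g}$ be the standard generators of $H$. Take a general vector
$$
u=\sum_{i=1}^{n+g}\varepsilon_i\otimes u_i=(u^\circ,u_{n+1},\dots,u_{n+g})\in H\otimes N_\Q .
$$
Here general means outside a locally finite union of rational affine hyperplanes. Choose an integer $\ell\geq2$ with $\ell u_i\in N$ for all $i$.

Choose $\mathcal C\to S$ with fiber $C_0$ over $0\in S$, with all other fibers as in Lemma \ref{lem:translate}, and with local equations $\xi_i\xi_i'=s^\ell$ at the nodes. Here $s$ is a coordinate at $0$ and $\xi_i$ restricts to a coordinate on the first branch. For $i\leq n$, let $\xi_i$ be a local equation of $p_i$. After an \'etale base change there are a section $b_0$ through a non-special point of $C_0$, and sections $b_i$ through the special points on which $\xi_i$ vanishes to order one. Put $\mathrm{AJ}(b)=\mathcal O(b-b_0)\in\mathcal J$ and
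$$
\eta=\sum_{i=1}^{n+g}\mathrm{AJ}(b_i)\otimes\ell u_i .
$$
After shrinking $S$, this is a section of $\mathcal J\otimes N$ over $S\smallsetminus\{0\}$. Let $\mathcal Z\subset\fP_S$ be the closure of the union of the $Z_{s,\eta(s)}$. We will compute its fiber $\mathcal Z_0$.

We use the classical analytic description of $\mathcal J$ over a small disc around $0$; see \cite[Chapter III]{Fay} for degenerating abelian integrals. Consider the relative dualizing differentials with at most simple poles at the $p_i$ whose periods around the circles $|\xi_i|=\text{const}$ lie in $2\pi\sqrt{-1}\,\Z$. They form the lattice dual to $H$. Near the $i$-th special point, the integral of such a differential $\omega$ is $\langle\omega,\varepsilon_i\rangle\log\xi_i$ plus a holomorphic function. Call a holomorphic map to a torus a \emph{unit}. Exponentiating the integrals, the Abel--Jacobi theorem gives the following.
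\begin{enumerate}
\item[(J1)] There is a surjective homomorphism from the constant family $\mathbb T$ to $\mathcal J$ which is a local isomorphism. Its kernel over $s\neq0$ is freely generated by $g$ periods of the form $\text{unit}\cdot s^{\ell\varepsilon_i}$, for $i>n$. For $i\leq n$, the subgroup $\varepsilon_i\otimes\C^*$ rescales the trivialization at $p_i$.
\item[(J2)] Near the $i$-th special point, $\mathrm{AJ}(b)$ lifts to $\text{unit}\cdot\xi_i(b)^{\varepsilon_i}$. Near any other point of $C_0$ it lifts to a unit.
\end{enumerate}
In particular, $\eta$ lifts to $\text{unit}\cdot s^{\ell u}$.

\begin{notation}
Let $(D,\mathcal L,x)$ be a point of $\fP_0$. The \textbf{weight} of a component of $D$ is the degree of $\mathcal N$ on it. The curve $D$ consists of a main component, which normalizes $C_0$, a possibly empty chain of rational curves over each special point, and further rational trees. For $i\leq n$ the $i$-th chain leads from the main component to $p_i$. For $i>n$ it leads from the first branch to the second. Let $E_i$ be the set of nodes met along the $i$-th chain, including those on the main component. Let $\rho_i$ be the cone whose orbit contains $x_i$.

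Let $E$ be the disjoint union of the set of nodes of $D$ and the sets of rays of the $\rho_i$. For $e\in E$ define $a_e\in H\otimes N$ as follows:
\begin{enumerate}
\item[$\bullet$] if $e\in E_i$, then $a_e$ is $\varepsilon_i$ tensored with the total weight of the components of the $i$-th chain beyond $e$ and of the trees attached to them;
\item[$\bullet$] if $e$ is any other node, then $a_e=0$;
\item[$\bullet$] if $e$ is the ray $\nu$ of $\rho_i$, then $a_e=-\varepsilon_i\otimes\nu$.
\end{enumerate}
Finally, put
$$
\Phi:\R^E\to\R^g\oplus(H\otimes N_\R),\qquad\Phi(l)=\Big(\big(\textstyle\sum_{e\in E_i}l_e\big)_{i>n},\ \sum_el_ea_e\Big).
$$
\end{notation}

We stratify $\fP_0$ by the marked dual graph over that of $C_0$, the weights, and the cones $\rho_i$. There are finitely many strata. Since $\dim\fP_0=m+r(g+n-1)$, a stratum has dimension
\begin{equation}\label{eq:stratum}
m+r(g+n-1)+g-|E| .
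\end{equation}

\begin{lemma}\label{lem:chart}
Each point of $\fP_0$ has a smooth analytic chart of $\fP_S$ with coordinates $s$, $(z_e)_{e\in E}$, $\lambda\in\mathbb T\otimes N$ and some further free coordinates, subject only to
\begin{equation}\label{eq:nodes}
\prod_{e\in E_i}z_e=s^\ell\qquad(i>n).
\end{equation}
The stratum of the point is $\{s=0,\,z=0\}$. Where all $z_e\neq0$, the torsor $\mathcal N$ with its trivializations is the image of $\lambda\prod_ez_e^{a_e}$.
\end{lemma}

\begin{proof}
Take a chart $\mathcal U$ of $\fM_S$ in which the $z_e$, for $e$ a node, are smoothing parameters. Under stabilization, the smoothing parameter of a node of $C_0$ pulls back to the product of those in $E_i$. This gives \eqref{eq:nodes}.

Choose a section $b$ of the universal curve through a general point of each component of $D$. Let $\mathcal N_0$ be the torsor of the divisor $\sum_b\mathrm{wt}(b)\,b$, where $\mathrm{wt}(b)$ is the weight of the component. It has the multidegree of $\mathcal N$, and torsors of multidegree zero descend to $C_s$. So tensoring with $\mathcal N_0$ makes $\mathcal U\times_S(\mathcal J\otimes N)$ a chart for curves with a torsor trivialized at the $p_i$. By (J1) we may replace the second factor locally by $\mathbb T\otimes N$, with coordinate $\lambda$.

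If $b$ lies over the $i$-th special point, then $\xi_i(b)$ is a unit times the product of the $z_e$ over the nodes $e\in E_i$ which precede $b$. By (J2), $\mathcal N_0$ therefore lifts to a unit times the product of $z_e^{a_e}$ over the nodes.

We obtain a chart of $\fP_S$ by adding one coordinate $z_\nu$ for each ray of each $\rho_i$, and letting $x_i$ be $\prod z_\nu^\nu$ times the chosen point of $\mathcal L|_{p_i}$. As $\mathcal N$ is a twist of $\mathcal L^{-1}$, this multiplies $\mathcal N$ by $\prod z_\nu^{-\varepsilon_i\otimes\nu}$. We conclude by absorbing the unit into $\lambda$.
\end{proof}

\begin{proposition}\label{prop:limit}
The cycle $[\mathcal Z_0]$ is a combination of closures of strata for which $\Phi$ is bijective. The coefficient of such a stratum is
$$
|\det\Phi|\cdot\big|\{u'\in u+\Z^g\otimes N\ :\ (1,\dots,1,u')\in\Phi(\R^E_{>0})\}\big| .
$$
\end{proposition}

\begin{proof}
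Work in a chart of Lemma \ref{lem:chart}. By (J1), the locus $\mathcal N=\eta(s)$ is the disjoint union, over $u'\in u+\Z^g\otimes N$, of the loci
\begin{equation}\label{eq:binomial}
\lambda\prod_ez_e^{a_e}=f_{u'}(s)\,s^{\ell u'},
\end{equation}
where $f_{u'}$ is a unit. Only finitely many $u'$ occur near the center of the chart. Indeed, \eqref{eq:nodes} gives $|s|^\ell\leq|z_e|\leq1$ for $e\in E_i$ and $i>n$. So the logarithms of the absolute values of the $\Z^g\otimes N$ components of the left side are $O(|\log|s||)$. On the right side they are $\ell u'_i\log|s|+O(1+|u'|)$.

Suppose that the center lies in $\mathcal Z_0$. Then it is the limit of an analytic arc in one of the loci \eqref{eq:binomial}. The numbers $l_e=\mathrm{ord}(z_e)/\mathrm{ord}(s^\ell)$ along the arc are positive, and $\Phi(l)=(1,\dots,1,u')$. The map $\Phi$ surjects onto the summand $\R^g$ and $u$ is general, so $\Phi$ must be surjective. By \eqref{eq:stratum} the stratum then has dimension at most $m$, with equality exactly when $\Phi$ is bijective. Since $\mathcal Z_0$ has pure dimension $m$, the first assertion follows.

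Now let $\Phi$ be bijective. Fix general values of all coordinates except $s$ and $z$. The multiplicity of the stratum is the number of solutions $z$ which tend to $0$ with $s$. For each $u'$, equations \eqref{eq:nodes} and \eqref{eq:binomial} form a binomial system with exponent matrix $\Phi$. It has $|\det\Phi|$ solutions, all simple. For each of them $|z_e|$ is comparable to $|s|^{\ell l_e}$, where $l=\Phi^{-1}(1,\dots,1,u')$. They tend to $0$ exactly when all $l_e$ are positive.
\end{proof}

\subsection{Proof of Theorem \ref{thm:corr}}\label{sec:split}

By Lemma \ref{lem:translate}, we must compute $I(\mathcal Z_0)/\prod m_v!$. Consider a stratum with non-zero coefficient. As $\Phi$ is injective, every node lies in some $E_i$. So $D$ consists of the main component and the chains. Let $w^{(i)}$ be the word of weights of the $i$-th chain, read from its end back to its beginning.

The map $\Phi$ is block diagonal. It has one block for the first $n$ chains together with the cones $\rho_i$, and one block for each $i>n$. Bijectivity forces all letters to be non-zero. The blocks contribute to the coefficient as follows.
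\begin{enumerate}
\item[$\bullet$] The first block requires the pairs $(\rho_i,w^{(i)})$ to satisfy the conditions defining a star through $u^\circ$. It contributes the multiplicity of the star.
\item[$\bullet$] For $i>n$, the word $w=w^{(i)}$ has length $r$, and the block has columns $(1,0),(1,\bar w_1),\dots,(1,\bar w_r)$. It contributes $|\det w|\cdot N_w(u_i)$, where $N_w(u_i)$ is the number of points of $u_i+N$ in the interior of the simplex with vertices $0,\bar w_1,\dots,\bar w_r$.
\end{enumerate}

Next we evaluate $I$ on the closure of the stratum. The chains are labelled and oriented by the map to $C_0$, so the dual graph has no automorphisms and the gluing map onto the closure is birational. Integration over the points $x_i$ replaces $\alpha_i$ by $(\alpha_i)_{\rho_i}$. By the splitting axioms \cite{Behrend}, $I$ is then a sum of products of genus $0$ invariants of $B$, one for each component, contracted along diagonals at the nodes. The sum is over the distributions of $\beta$ which give the prescribed weights. A component of class $d$ has weight $-c\cdot d$ plus the sum of the $v_j$ over the markings $q_j$ on it.

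Each $q_j$ carries the unit class. By the fundamental class axiom, a term vanishes unless the main component carries no $q_j$ and every other component is of one of two kinds:
\begin{enumerate}
\item[$\bullet$] it has class $0$ and one marking $q_j$, and acts as the identity;
\item[$\bullet$] it has class $d\neq0$ and no marking $q_j$, and acts as $G_d$.
\end{enumerate}
In particular all letters lie in $V$. Record the two kinds by $t_{v_j}$ and $Q^d$. Then a component of weight $v$ acts as $A_v$, and a chain acts as $A_{w^{(i)}}$. Each choice of the kinds of the components arises from $\prod m_v!$ labellings of the $q_j$. The main component has fixed moduli in $\oM_{0,n+2g}$, so it contributes the integral of the quantum product of its inputs \cite[Proposition 2.1]{BP}. Strata omitted from our open substack of finite type contribute zero, since their closures carry no stable maps.

We obtain
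$$
\langle\alpha_1,\dots,\alpha_n\rangle_\Gamma=\mathrm{Coeff}\Bigg(\int_BF(u^\circ)\star\prod_{i>n}\Big(\sum_{w\in V^r}|\det w|\,N_w(u_i)\,\sE(A_w)\Big),\ Q^\beta\prod_vt_v^{m_v}\Bigg).
$$
The functions $N_w$ are locally constant outside a closed set of measure zero. So, for fixed general $u^\circ$, this identity holds for almost all real $(u_{n+1},\dots,u_{n+g})$. Average it over $(N_\R/N)^g$. The average of $N_w$ is the volume $|\det w|/r!$ of the simplex, so each of the $g$ factors becomes $\mathcal E$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Theorem \ref{thm:corr}, it remains to show that
\begin{equation}\label{eq:localization}
F(u^\circ)=\sum_{\sigma\ \mathrm{maximal}}\frac{\Psi_\sigma(\alpha_1)\star\dots\star\Psi_\sigma(\alpha_n)}{e_\sigma}.
\end{equation}
The formula for $\vT$ follows, because the point class has $\alpha_0=\sP$ and $\alpha_\rho=0$ for $\rho\neq0$.

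\subsection{A quantum balancing condition}

For cones in a non-singular fan, write $\sigma'\succ\sigma$ if $\sigma'$ is spanned by $\sigma$ and one further ray $\nu_{\sigma'/\sigma}$. Multiplying \eqref{eq:linear} by $\alpha\cup[X_\rho]$ and pushing forward gives
\begin{equation}\label{eq:classical}
\sum_{\rho'\succ\rho}\langle\chi,\nu_{\rho'/\rho}\rangle\,\alpha_{\rho'}=\langle\chi,c\rangle\cup\alpha_\rho\qquad\text{for }\chi\in\rho^\perp .
\end{equation}
This is the balancing condition for the Minkowski weights of Carocci, Monin and Nabijou \cite{CMN}. The classes $\Psi_\sigma(\alpha)$ satisfy an analogous condition for the quantum product.

\begin{lemma}\label{lem:balance}
For $\sigma\in\Xi$ and $\chi\in M$ vanishing on $\sigma$,
$$
\sum_{\sigma'\succ\sigma}\langle\chi,\nu_{\sigma'/\sigma}\rangle\,\Psi_{\sigma'}(\alpha)=\langle\chi,\theta\rangle\star\Psi_\sigma(\alpha).
$$
\end{lemma}

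\begin{proof}
On $\bigwedge^\bullet N\otimes R$ consider the operators $\sa_v=(v\wedge\cdot)\otimes A_v$ for $v\in V$. Let $\sa_0$ be left multiplication by $-c$, using the wedge and cup products. By \eqref{eq:divisor}, $\Theta=\sum_{v\in V\cup\{0\}}\sa_v$ is left multiplication by $\theta$, using the wedge and quantum products. The quantum product is associative and the coordinates of $\theta$ commute, so $\Theta^2=0$. Since $\sa_v$ has weight $v$, we get
\begin{equation}\label{eq:square}
\sum_{v+v'=x}\sa_{v'}\sa_v=0\qquad\text{for every }x\in N.
\end{equation}

Consider the chain complex of oriented rational polyhedral cones in $N_\R$ modulo subdivision, with boundary $\partial$. For a list $\mathbf x=(x_1,\dots,x_k)$ in $N$, let $[\mathbf x]$ be the oriented cone it spans if it is linearly independent, and $0$ otherwise. Put
$$
\delta\mathbf x=\sum_j(-1)^{k-j}[x_1,\dots,\widehat{x_j},\dots,x_k].
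$$
Then $\partial[\mathbf x]=\delta\mathbf x$ if $\mathbf x$ is independent. This also holds if two consecutive entries coincide, since both sides are then zero.

For $\rho\in\Sigma$ put $\omega_\rho=(-\nu_h)\wedge\dots\wedge(-\nu_1)\otimes\alpha_\rho$. For a word $w$ of length $k$ in $V\cup\{0\}$ put $\sa_w=\sa_{w_k}\cdots\sa_{w_1}$, and define $\mathbf x(\rho,w)$ as in Definition \ref{def:leg}. Let
$$
W=\sum_{\rho,w}[\mathbf x(\rho,w)]\otimes\sa_w\omega_\rho .
$$
The sum is finite, and it does not depend on the order of the rays. Only legs contribute. For a leg we have $w_k\wedge\dots\wedge w_1=\bar w_k\wedge\dots\wedge\bar w_1$. Hence, writing $\mu_1,\dots,\mu_p$ for the rays of $\sigma$,
\begin{equation}\label{eq:W}
W=\sum_{\sigma\in\Xi}[\mu_1,\dots,\mu_p]\otimes\mu_p\wedge\dots\wedge\mu_1\otimes\Psi_\sigma(\alpha).
\end{equation}

We claim that $\partial W=\Theta W$. Consider a term whose word does not begin with $0$. If a later letter is $0$, two consecutive entries of $\mathbf x(\rho,w)$ coincide. If no letter is $0$, then either $\mathbf x(\rho,w)$ is independent or $\sa_w\omega_\rho=0$. In all these cases we may replace $\partial$ by $\delta$. For a word $(0,w)$, where $w$ has length $k$, the boundary $\partial$ gives zero while $\delta$ gives $(-1)^k[\mathbf x(\rho,w)]$. Therefore
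\begin{equation}\label{eq:boundary}
\partial W=\sum_{\rho,w}\delta\mathbf x(\rho,w)\otimes\sa_w\omega_\rho-\sum_{\rho,w}(-1)^k[\mathbf x(\rho,w)]\otimes\sa_w\sa_0\omega_\rho .
\end{equation}
We group the terms of the first sum by the omitted vector.
\begin{enumerate}
\item[$\bullet$] The terms omitting $\bar w_k$ add up to $\Theta W$.
\item[$\bullet$] In the terms omitting $\bar w_j$ with $j<k$, the remaining list depends on $w_j$ and $w_{j+1}$ only through their sum. These terms add up to zero by \eqref{eq:square}.
\item[$\bullet$] In the terms omitting a ray, we may order that ray last. These terms add up to
$$
\sum_{\rho,w}(-1)^k[\mathbf x(\rho,w)]\otimes\sa_w\sum_{\rho'\succ\rho}(-\nu_{\rho'/\rho})\wedge(-\nu_h)\wedge\dots\wedge(-\nu_1)\otimes\alpha_{\rho'} .
$$
By \eqref{eq:classical} the inner sum is $\sa_0\omega_\rho$. So they cancel the second sum in \eqref{eq:boundary}.
\end{enumerate}
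This proves the claim. Using \eqref{eq:W}, the coefficient of $[\mu_1,\dots,\mu_p]$ in $\partial W=\Theta W$ reads
$$
\sum_{\sigma'\succ\sigma}\nu_{\sigma'/\sigma}\wedge\mu_p\wedge\dots\wedge\mu_1\otimes\Psi_{\sigma'}(\alpha)=\Theta\big(\mu_p\wedge\dots\wedge\mu_1\otimes\Psi_\sigma(\alpha)\big).
$$
Contracting with $\chi$ gives the lemma.
\end{proof}

\subsection{Two expressions for the diagonal}

Let $Y'$ be the toric variety of $\Xi$, with orbit closures $Y'_\sigma$. By \cite[Theorem 2.1]{Brion}, the $\mathrm{Sym}\,M_\Q$-module $A_*^T(Y')$ is presented by the generators $[Y'_\sigma]$ and the relations
$$
\chi\cdot[Y'_\sigma]=\sum_{\sigma'\succ\sigma}\langle\chi,\nu_{\sigma'/\sigma}\rangle[Y'_{\sigma'}]\qquad(\chi\in\sigma^\perp).
$$
Let $\chi$ act on $R$ by quantum multiplication by $\langle\chi,\theta\rangle$. By Lemma \ref{lem:balance}, the assignment $[Y'_\sigma]\mapsto\Psi_\sigma(\alpha)$ defines a linear map $A_*^T(Y')\to R$.

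The variety $Y'$ has a $T$-invariant cell decomposition. So, for the diagonal action, $A_*^T(Y'^n)$ is the $n$-th tensor power of $A_*^T(Y')$ over $\mathrm{Sym}\,M_\Q$. We obtain a linear map
$$
\Psi:A_*^T(Y'^n)\to R,\qquad[Y'_{\sigma_1}\times\dots\times Y'_{\sigma_n}]\mapsto\Psi_{\sigma_1}(\alpha_1)\star\dots\star\Psi_{\sigma_n}(\alpha_n).
$$
We evaluate $\Psi$ on the small diagonal $\Delta$ in two ways.

By localization \cite[\S4]{Brion}, $[\Delta]$ is the sum over the maximal cones $\sigma$ of $[Y'_\sigma\times\dots\times Y'_\sigma]$ divided by the product of the characters dual to the rays of $\sigma$. This product acts on $R$ as $e_\sigma$. Hence $\Psi[\Delta]$ is the right side of \eqref{eq:localization}.

On the other hand, translate $\Delta$ by a one-parameter subgroup of $T^n$ lifting a positive multiple of $u^\circ$. The limit cycle is given by the fan displacement rule of Fulton and Sturmfels \cite{FS}, or equally by the binomial computation of Proposition \ref{prop:limit}. It is
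$$
\sum\big[N^n:N+N_{\sigma_1}\oplus\dots\oplus N_{\sigma_n}\big]\cdot[Y'_{\sigma_1}\times\dots\times Y'_{\sigma_n}],
$$
where $N_\sigma$ is the lattice generated by the rays of $\sigma$. The sum is over the tuples for which $\bigoplus(N_{\sigma_i})_\R\to N_\R^n/N_\R$ is bijective and $u^\circ$ lies in the image of $\prod\sigma_i$. All the translates are invariant under the diagonal torus, so this cycle represents $[\Delta]$ in $A_*^T(Y'^n)$.

Apply $\Psi$ and expand each $\Psi_{\sigma_i}$ as a sum over legs. The tuples of legs which appear are the stars through $u^\circ$. Each appears exactly once, because $u^\circ$ is general and $K_{\sL_i}$ is a union of cones of $\Xi$. Its coefficient is the displayed index times $\prod\mathrm{ind}(\sL_i)$, which is its multiplicity. Hence $\Psi[\Delta]=F(u^\circ)$. This proves \eqref{eq:localization} and Theorem \ref{thm:main}. \qed

\section{Applications}

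\subsection{Proof of Proposition \ref{prop:enum}}

By convexity and \eqref{eq:atiyah}, $H^1(f^*T_X^{\log})=0$ at every point $f$ of $\oM_\Gamma(X)$. So $\oM_\Gamma(X)$ is smooth over $\fM(\mathcal A)$. Its virtual class is thus its fundamental class, and the locus with trivial logarithmic structure is non-singular and dense. By \eqref{eq:dim}, the general fiber of $\tau$ is a finite reduced set contained in this locus. Its points have no automorphisms since $n\geq3$. Each map occurs with $\prod m_v!$ labellings of its contact points. \qed

\subsection{Proof of Corollary \ref{cor:P1}}

Put $y_\pm=\sum_{\pm v>0}|v|\,t_v$, so that $\theta=y_+-y_--c$. The fan $\Xi$ has two rays, and $e_\pm=\pm\theta$. Since $L$ is nef, no $Q^d$ has positive weight. Since $c\cup\sP=0$, the divisor axiom gives $\sP_+=y_+\sP$ and $\sP_-=(y_-+c)\star\sP$. Therefore
$$
\mathcal E^g\star\frac{\sP_+^n-\sP_-^n}{\theta}=\Big(\sE_L+\sum_vv^2t_v\,\sE\Big)^g\star\sP^n\star\sum_{i=0}^{n-1}y_+^i(y_-+c)^{n-1-i}.
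$$
To extract $\prod m_v!$ times the coefficient of $\prod t_v^{m_v}$, apply $\prod_j\partial/\partial t_{v_j}$ and set $t=0$. In the Leibniz expansion, let $J$ index the derivatives acting on the first factor. They give
$$
\frac{g!}{(g-|J|)!}\prod_{j\in J}v_j^2\cdot\sE^{|J|}\star\sE_L^{g-|J|}.
$$
The remaining derivatives select the term $i=l_J$ and give
$$
\frac{l_J!\,(n-1-l_J)!}{k_J!}\prod_{j\notin J}|v_j|\cdot\sP^n\star c^{k_J}.
$$
These vanish when $|J|>g$ and when $k_J<0$, respectively. Summing the products over $J$ gives the formula. In genus $0$ only $J=\emptyset$ occurs. \qed

\subsection{Hirzebruch surfaces}\label{sec:hirz}

Take $B$ to be a point and $X=\mathcal H_a$, with rays $\nu_1=(-1,a)$, $\nu_2=(0,1)$, $\nu_3=(1,0)$ and $\nu_4=(0,-1)$. Suppose that all the $v_j$ lie on these rays, with $k_i$ of them on $\nu_i$, and that $\sum k_i=2(n-1)$ and $g=0$. Put $y_i=\sum_{\mu>0}\mu\,t_{\mu\nu_i}$. Then
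$$
\theta=(y_3-y_1)\nu_3+(ay_1+y_2-y_4)\nu_2=(y_1-y_3)\nu_1+(ay_3+y_2-y_4)\nu_2 .
$$
The $A_v=t_v$ commute, and the cones of the two orderings of a pair of vectors fill the cone spanned by the pair. So $\sP_\sigma$ depends only on the maximal cone of $\Sigma$ containing $\sigma$. On the cones $(\nu_1,\nu_2)$, $(\nu_2,\nu_3)$, $(\nu_3,\nu_4)$ and $(\nu_4,\nu_1)$ its values are
$$
y_1(ay_3+y_2),\qquad y_3(ay_1+y_2),\qquad y_3y_4,\qquad y_1y_4 .
$$
Since $1/e_\sigma$ is additive under subdivision, we may sum over $\Sigma$. With $h(y)=\sum_{i=0}^{n-1}y^{n-1-i}y_4^i$, this gives
$$
\sum_\sigma\frac{\sP_\sigma^n}{e_\sigma}=\frac{y_3^n\,h(ay_1+y_2)-y_1^n\,h(ay_3+y_2)}{y_3-y_1}.
$$
Put $k=n-1-k_2-k_4$. The coefficient of $y_2^{k_2}y_4^{k_4}$ is zero if $k<0$, and otherwise it is
$$
a^k\binom{n-1-k_4}{k_2}\frac{y_3^ny_1^k-y_1^ny_3^k}{y_3-y_1}.
$$
The coefficient of $y_1^{k_1}y_3^{k_3}$ in the last fraction is $1$ if $k_1,k_3\leq n-1$, and $0$ otherwise. Finally, the coefficient of $\prod t_v^{m_v}$ in $\prod y_i^{k_i}$ is $\prod k_i!/\prod m_v!$ times the product of the lattice lengths of the $v_j$. This is \cite[Theorem 7]{CIL}.

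\subsection{Incidence conditions at the contact points}

We can also require $q_j$ to lie over a given cycle in $B$. Let $\gamma_1,\dots,\gamma_m$ be even classes on $B$. Adjoin to $\Lambda$ variables $\epsilon_j$ of weight $v_j$ with $\epsilon_j^2=0$, and put $\gamma=\sum\epsilon_j\gamma_j$. Enlarge $V$ so that it contains all non-zero weights occurring in $\Lambda$. Make three replacements:
\begin{enumerate}
\item[$\bullet$] $\star$ becomes the big quantum product at $\gamma$;
\item[$\bullet$] $\theta$ becomes $\sum v\,t_v+\sum v_j\epsilon_j\gamma_j-c$;
\item[$\bullet$] $A_v$ becomes $t_v$ plus the weight $v$ part of the operator with bilinear form
$$
\sum_{(d,k)\neq(0,0)}\frac{Q^d}{k!}\,\langle\,\cdot\,,\,\cdot\,,\gamma,\dots,\gamma\rangle^B_{0,k+2,d}.
$$
\end{enumerate}

\begin{theorem}\label{thm:big}
With these replacements, the coefficient of $Q^\beta\epsilon_1\cdots\epsilon_m$ in the first integral of Theorem \ref{thm:main}, evaluated at $t=0$, equals
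$$
\int_{[\oM_\Gamma(X)]^{\vir}}\tau^*([\mathrm{pt}]\times\alpha_1\times\dots\times\alpha_n)\cup\prod_j\mathrm{ev}_{q_j}^*\pi^*\gamma_j .
$$
\end{theorem}

\begin{proof}
The new factors are pulled back from $\mathcal M$, so we include them in $I$. Propositions \ref{prop:universal} and \ref{prop:limit} concern cycles and are unchanged. In \S\ref{sec:split} the $q_j$ may now be distributed arbitrarily among the components, and we record $q_j$ by $\epsilon_j$. By the splitting axioms, a component of weight $v$ in a chain acts as the new $A_v$ at $t=0$, and the main component gives the big quantum product. This proves the analogue of Theorem \ref{thm:corr}.

Besides \eqref{eq:classical}, \S\ref{sec:proof} uses only three facts: $\star$ is associative and graded commutative, the $e_\sigma$ are not zero divisors, and \eqref{eq:divisor} holds with $A_v$ of weight $v$. The first two still hold. For the third, multiply each term of the displayed bilinear form by its weight. The weights of the $\epsilon_j$ produce one insertion of $\sum v_j\epsilon_j\gamma_j$. By the divisor axiom, the weight of $Q^d$ produces one insertion of $-c$, and the missing term $(d,k)=(0,0)$ is cup product with $-c$. This is \eqref{eq:divisor}.
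\end{proof}

\end{document}
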